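\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-uniqueness of $g$-measures at the critical rate]{A hierarchical model for non-uniqueness of $g$-measures at the critical rate $n^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sequences of spins in which the law of the next spin is a positive continuous function $g$ of the whole past. Let $v_n$ be the largest change of $\log g$ obtained by altering the past beyond the last $n$ spins. The stationary law, or $g$-measure, is known to be unique when $\limsup\sqrt n\,v_n<2$, while the known counterexamples reach $v_n=O(n^{-1/2+\eps})$. We settle the critical order by constructing a two-symbol $g$-function with $v_n\le C/\sqrt n$ and two $g$-measures. The spins are driven by an infinite hierarchy of variables of Ornstein-Uhlenbeck type, each attracted to the next one and evolving at its own timescale. We also prove uniqueness when $\liminf(\log n)^{-1}\sum_{k\le n}v_k^2<8$. Hence there is a phase transition in the constant $C$, at a finite value not smaller than $2\sqrt2$. We finally obtain a non-ergodic, Lebesgue measure preserving, expanding map of the circle whose derivative has a modulus of continuity of the optimal order.
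\end{abstract}

\maketitle

\section{Motivation}
\label{motivation}
Chains with complete connections generalize Markov chains by letting the law of the next symbol be a function $g$ of the entire past. Their stationary laws, called $g$-measures after \cite{keane}, appear in ergodic theory as equilibrium states and as invariant measures of expanding maps. The basic problem is to decide how fast the influence of the remote past must fade for the stationary law to be unique. This influence is measured by the variations $v_n$ of $\log g$, defined in \eqref{eqn:var} below.

Uniqueness for summable variations goes back to \cite{df}, with later refinements in \cite{harris} and \cite{berbee}. Bramson and Kalikow \cite{bk} showed that continuity and positivity of $g$ are not enough, by mixing majority rules over rapidly growing windows. Further examples were given in \cite{hulse} and \cite{dias}, and Quas \cite{quas} transferred the phenomenon to $C^1$ expanding maps. The critical \textit{exponent} was then identified. Johansson and \"Oberg \cite{jo} proved uniqueness when $\sum v_n^2<\infty$, and Berger, Hoffman and Sidoravicius \cite{bhs} constructed, for each $p>2$, a counterexample with $\sum v_n^p<\infty$.

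At the critical exponent, the results known to us are all on the side of uniqueness. It holds when $v_n=o(n^{-1/2})$ by \cite{jop}, and when $\limsup\sqrt n\,v_n<2$ by the work of Berger, Conache, Johansson and \"Oberg \cite{bcjo}. These authors point to a possible phase transition in the constant, like the one in the temperature of the inverse-square Ising chain (\cite{fs}, \cite{accn}). For that to happen, uniqueness has to fail for some $g$ with
\[
v_n=O(n^{-1/2}).
\]
Here we prove that it does (Theorem \ref{thm_super}). The example has two symbols, is symmetric, and can be taken arbitrarily close to a fair coin. We also raise the constant in the uniqueness theorem from $2$ to $2\sqrt2$, under a weaker, averaged hypothesis (Theorem \ref{thm_sub}). The exact critical constant is not determined.

Our construction takes its main idea from the hierarchical spin model of Dai Pra, Formentin and Pelino \cite{dfp}, which builds on the hierarchical diffusions of \cite{dg}. In that model, averages over larger and larger blocks evolve at separated timescales. At its own timescale each of them is an Ornstein-Uhlenbeck process centered at the average of the next level, and together they act on the spins as a magnetic field. We generate an infinite cascade of this kind out of the past of a single sequence of spins, and we constrain consecutive levels to stay within distance one. The constraint makes $g$ forget the past at the required rate, and the attraction between levels makes the process remember its sign.

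Some other ingredients have precedents. Passing a signal from long windows to short ones is the principle of \cite{bk} and \cite{bhs}. Subtracting the strong signals before reading the weak ones is the successive cancellation of information theory. A linear rule with threshold exponent $1/2$, whose $g$ is not bounded away from zero, is studied in \cite{hs}. Our uniqueness proof uses the block coupling of \cite{jop} and \cite{bcjo}, together with a tilting argument in the manner of \cite{sgb}.

Section \ref{model} fixes the notation and defines the hierarchy, and Section \ref{sub} treats uniqueness. Section \ref{hier} is devoted to the hierarchical model. After some heuristics (Section \ref{heur}), we bound the variations (Section \ref{contr}), prove that the sign persists (Section \ref{pers}), and apply the construction to expanding maps (Section \ref{maps}).

\section{Introducing the model}
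\label{model}
Let $S$ be a finite alphabet, $\mathbb Z_-:=\{\dots,-1,0\}$, and let $\Omega:=S^{\mathbb Z_-}$ be the space of pasts. A \textit{$g$-function} is a continuous, strictly positive function $g(a|x)$ of $(a,x)\in S\times\Omega$ with $\sum_a g(a|x)=1$. It defines a Feller chain on the compact space $\Omega$, which appends to $x$ the symbol $a$ with probability $g(a|x)$. The invariant laws of this chain are the \textit{$g$-measures}, and we identify them with laws of stationary sequences $(a_t)_{t\in\mathbb Z}$. Every weak limit point of the time averages of the law of the chain is a $g$-measure. For $n\ge0$ set
\begin{equation}
\label{eqn:var}
v_n:=\sup\left\{\left|\log\frac{g(a|x)}{g(a|y)}\right| \ : \ a\in S,\ \ x_t=y_t\text{ for }-n<t\le0\right\}.
\end{equation}
The critical constant is
\[
c_*:=\inf\Big\{\limsup_{n\to\infty}\sqrt n\,v_n \ : \ g\text{ has more than one $g$-measure}\Big\},
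\]
where all finite alphabets are allowed and $\inf\emptyset=\infty$. Our goal is to show that $c_*$ is finite.

We now define the hierarchy. Fix $\delta\in(0,1/4]$ and an integer $n_0\ge(500/\delta)^2$. To each level $\ell\ge0$ we attach a timescale, an amplitude and a gain,
\begin{equation}
\label{eqn:par}
n_\ell:=25^\ell n_0,\qquad \eps_\ell:=\frac{\kappa}{\sqrt{n_\ell}},\qquad \gamma_\ell:=\frac1{\kappa\sqrt{n_\ell}},\qquad\text{with }\kappa:=400.
\end{equation}
Note that $\sqrt{n_0}\ge2000$, and that
\begin{equation}
\label{eqn:rel}
\bar\eps:=\sum_{\ell\ge0}\eps_\ell=\frac{500}{\sqrt{n_0}}\le\delta,\qquad \gamma_\ell\,\eps_k=\frac{5^{\ell-k}}{n_\ell}.
\end{equation}
A \textit{state} is a real sequence $X=(X_\ell)_{\ell\ge-1}$ with $X_{-1}=0$ and
\[
z_\ell:=X_\ell-X_{\ell-1}\in[-1,1]\qquad\text{for all }\ell\ge0.
\]
Its \textit{field} is $b(X):=\sum_{\ell\ge0}\eps_\ell z_\ell\in[-\delta,\delta]$. Given inputs $a_t\in[-1,1]$, the state evolves by
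\begin{equation}
\label{eqn:dyn}
\begin{cases}
Y_\ell(t)=X_\ell(t-1)+\gamma_\ell\Big(a_t-\sum_{k=0}^{\ell}\eps_kz_k(t-1)\Big),\\[4pt]
X_\ell(t)=\med\big(X_{\ell-1}(t)-1,\ Y_\ell(t),\ X_{\ell-1}(t)+1\big).
\end{cases}
\end{equation}
Here $\med$ is the median of three numbers, and the levels are updated in the order $\ell=0,1,2,\dots$ Thus level $\ell$ accumulates the part of the input which is not explained by the levels up to $\ell$, and is then brought back within distance one of the level below.

We shall see in Proposition \ref{wp} that each past $x\in[-1,1]^{\mathbb Z_-}$ determines a unique solution $(X(t))_{t\le0}$ of \eqref{eqn:dyn} with inputs $a_t=x_t$. We write $B(x):=b(X(0))$. The model is the $g$-function on $S=\{-1,1\}$ given by
\begin{equation}
\label{eqn:g}
g(a|x):=\frac{1+aB(x)}2 .
\end{equation}

\section{The subcritical case}
\label{sub}
In this section $g$ is an arbitrary $g$-function on a finite alphabet.

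\begin{thm}[Subcritical uniqueness]
\label{thm_sub}
If
\begin{equation}
\label{eqn:crit}
\liminf_{n\to\infty}\frac1{\log n}\sum_{j=0}^nv_j^2<8,
\end{equation}
then there is a unique $g$-measure. In particular, this is the case if $\limsup\sqrt n\,v_n<2\sqrt2$.
\end{thm}

We first estimate the probability with which two chains can be made to produce the same block.

\begin{lem}
\label{overlap}
Let $0\le m<n$, and let $x,x'$ be two pasts with the same last $m$ symbols. Let $P,P'$ be the laws of the next $n-m$ symbols given $x$ and $x'$, and set $V:=\sum_{j=m}^{n-1}v_j^2$. Then
\[
\sum_{\omega\in S^{n-m}}\min\big(P(\omega),P'(\omega)\big)\ge\exp\Big(-\frac V8-\sqrt V\Big).
\]
\end{lem}
\begin{proof}
We build a third law $R$, one symbol at a time. Suppose that a word of length $j-m$ has been appended to both pasts, with $m\le j<n$, and let $p,p'$ be the two laws of the next symbol. The function $f_j:=\log(p/p')$ satisfies $|f_j|\le v_j$. Put $\psi_j(s):=\log\sum_ap'(a)e^{sf_j(a)}$. We have $\psi_j(0)=\psi_j(1)=0$. Moreover $\psi_j''\le v_j^2$, since $\psi_j''$ is a variance of $f_j$. Hence $\psi_j\ge-v_j^2/8$ on $[0,1]$, and $\psi_j'(s_j)=0$ for some $s_j\in[0,1]$. Under $R$, we draw the next symbol from the law $p'e^{s_jf_j-\psi_j(s_j)}$, for which $f_j$ has mean zero.

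Evaluate each $f_j$ at the symbol drawn, and set $A:=\sum_js_jf_j$ and $A':=\sum_j(1-s_j)f_j$. Then
\[
\log\frac{P'}R=\sum_j\psi_j(s_j)-A,\qquad\log\frac PR=\sum_j\psi_j(s_j)+A'.
\]
Under $R$, both $A$ and $A'$ are sums of martingale differences, with second moment at most $V$. So their positive and negative parts have mean at most $\sqrt V/2$. By Jensen's inequality,
\[
\sum_\omega\min(P,P')\ge\E_R\Big[e^{-V/8-A^+-(A')^-}\Big]\ge e^{-V/8-\sqrt V}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sub}]
Choose $K<8$ larger than the left hand side of \eqref{eqn:crit}. Then choose $\rho>0$ and an integer $q\ge2$ such that
\begin{equation}
\label{eqn:q}
\Big(\frac18+\rho\Big)K\log q+\frac1{4\rho}<\log q.
\end{equation}
Set $N_{-1}:=0$ and, for $k\ge0$,
\[
N_k:=q^k,\qquad V_k:=\sum_{j=N_{k-1}}^{N_k-1}v_j^2,\qquad p_k:=\exp\Big(-\Big(\frac18+\rho\Big)V_k-\frac1{4\rho}\Big).
\]
Since $\sqrt V\le\rho V+1/(4\rho)$, the number $p_k$ does not exceed the bound of Lemma \ref{overlap} for $m=N_{k-1}$ and $n=N_k$.

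The ergodic components of a $g$-measure are $g$-measures. So if uniqueness fails, there are two distinct ergodic $g$-measures $\mu,\mu'$. We draw two pasts from them and extend these jointly, in cycles made of stages $k=0,1,\dots$ At stage $k$ we append $N_k-N_{k-1}$ symbols to each sequence, with the correct conditional laws. The stage is declared successful when an independent coin of probability $p_k$ says so, and in that case the two blocks are equal. Lemma \ref{overlap} makes this possible, because the earlier stages of the cycle were successful. At the first failure the cycle ends and a new one begins. The two sequences so obtained have laws $\mu$ and $\mu'$.

The lengths of the cycles are i.i.d.\ copies of a random variable $L$, which is finite because $p_k\le e^{-1/(4\rho)}$. By the choice of $K$, for infinitely many $k$ we have $\sum_{j<N_k}v_j^2\le K(k+1)\log q$. For such $k$,
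\[
N_k\,\mathbb P(L>N_k)=q^kp_0\cdots p_k\ge q^k\exp\Big(-(k+1)\Big[\Big(\frac18+\rho\Big)K\log q+\frac1{4\rho}\Big]\Big).
\]
The right hand side diverges by \eqref{eqn:q}, so $\E[L]=\infty$.

In a cycle of length $L>1$ the first $L/q$ symbols agree. Hence, for any $M\ge1$, each cycle contains at least $L/q-M$ windows of length $M$ on which the two sequences agree. As $\E[L]=\infty$, the law of large numbers shows that such windows have upper density at least $1/q$, almost surely.

On the other hand, by the ergodic theorem there are $M$ and a set $W\subset S^M$ with $\mu(W^c)+\mu'(W)<1/q$. In a window of agreement, either the first sequence shows a word of $W^c$ or the second shows a word of $W$. By the ergodic theorem again, these windows have upper density less than $1/q$, a contradiction.
\end{proof}

\section{The hierarchical model}
\label{hier}
We now turn to the model of Section \ref{model}, and to the main result of the paper.

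\begin{thm}[Non-uniqueness at the critical rate]
\label{thm_super}
For every $\delta\in(0,1/4]$, formula \eqref{eqn:g} defines a $g$-function on $\{-1,1\}$ such that $g(-a|-x)=g(a|x)$, $|g-\frac12|\le\frac\delta2$ and
\[
v_n\le\frac{10^4}{\sqrt n}\qquad\text{for all }n\ge1.
\]
It has two $g$-measures $\mu^+$ and $\mu^-$ with $\int a_0\,d\mu^+=-\int a_0\,d\mu^->0$.
\end{thm}

Together with Theorem \ref{thm_sub}, this gives the phase transition.

\begin{cor}
\label{cor}
The critical constant satisfies $2\sqrt2\le c_*\le10^4$.
\end{cor}

\subsection{Heuristics}
\label{heur}
This subsection only explains the construction, and the proofs do not depend on it.

A window of $n$ spins detects the sign of a bias $\kappa/\sqrt n$ with an error probability of about $e^{-\kappa^2/2}$, which does not decrease with $n$. If each level merely handed a sign to the level below, one of the infinitely many levels would get it wrong. Making these errors summable would require $\kappa$ to grow like $\sqrt{\log\log n}$. To keep $\kappa$ constant, the evidence gathered at different levels has to add up.

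Dynamics \eqref{eqn:dyn} can be read in two ways. For \textit{prescribed} inputs, the term $-\gamma_\ell\eps_\ell z_\ell=-(X_\ell-X_{\ell-1})/n_\ell$ pulls $X_\ell$ towards the level below. So level $\ell$ forgets its initial value in a time of order $n_\ell$. Its weight in the field is $\kappa/\sqrt{n_\ell}$, and this gives $v_n=O(n^{-1/2})$.

When the inputs are \textit{generated} by \eqref{eqn:g}, their conditional mean is the field itself. The pull towards the level below then cancels exactly, and only the contribution of the higher levels is left. Measuring time in units of $n_\ell$ and keeping the leading term, we find
\[
dX_\ell\approx-\tfrac15\,(X_\ell-X_{\ell+1})\,ds+\tfrac1\kappa\,dW,
\]
as long as the constraint is not active. This is the hierarchy of Ornstein-Uhlenbeck processes of \cite{dfp}.

Without the constraint, the fluctuations of the levels would accumulate like a random walk in $\ell$. With it, a profile of positive slope is stable. Indeed, each level is pulled up by the next one until it is close to its ceiling $X_{\ell-1}+1$, so that $X_\ell$ is of order $\ell$. An error at a single level shifts the profile by a bounded amount, whereas a change of sign at level $\ell$ requires a shift of order $\ell$. For large $\kappa$, the cost of such a shift beats the number $25^\ell$ of times at which it can start.

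\subsection{Contraction estimates and well-posedness}
\label{contr}
Here the inputs are arbitrary. The median is nondecreasing in each argument and commutes with translations, hence
\begin{equation}
\label{eqn:med}
|\med(x-1,y,x+1)-\med(x'-1,y',x'+1)|\le\max(|x-x'|,|y-y'|).
\end{equation}

\begin{prop}[Contraction estimates]
\label{contraction}
Let $(X(t))_{t\ge0}$ and $(X'(t))_{t\ge0}$ solve \eqref{eqn:dyn} with the same inputs $a_t\in[-1,1]$, $t\ge1$, and arbitrary initial states. Then, for all $\ell\ge0$ and $t\ge1$,
\begin{equation}
\label{eqn:contr}
|z_\ell(t)-z'_\ell(t)|\le8e^{-t/(2n_\ell)},\qquad |b(X(t))-b(X'(t))|\le\frac{6400}{\sqrt t}.
\end{equation}
\end{prop}
\begin{proof}
Let $D_\ell(t):=|X_\ell(t)-X'_\ell(t)|$ and $e_\ell(t):=4e^{-t/(2n_\ell)}$. We show by induction on $\ell$ that
\begin{equation}
\label{eqn:claim}
D_\ell(t)\le e_\ell(t)\qquad\text{for all }t\ge n_\ell.
\end{equation}
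Assume this for the levels below $\ell$, and recall that $D_{-1}=0$. Since $25^j-1\ge24j$, we have
\begin{equation}
\label{eqn:lower}
D_{\ell-j}(t)\le e^{-12j}e_\ell(t)\qquad\text{for }t\ge n_\ell\text{ and }1\le j\le\ell+1.
\end{equation}
At time $t=n_\ell$ the constraint gives $D_\ell\le D_{\ell-1}+2\le4e^{-25/2}+2\le4e^{-1/2}$, which is \eqref{eqn:claim}. Suppose now that \eqref{eqn:claim} holds at some time $t\ge n_\ell$. By \eqref{eqn:rel},
\[
Y_\ell(t+1)=\Big(1-\frac1{n_\ell}\Big)X_\ell(t)+\frac1{n_\ell}\Big(X_{\ell-1}(t)-\sum_{j=1}^{\ell}5^jz_{\ell-j}(t)\Big)+\gamma_\ell a_{t+1}.
\]
Using $|z_k-z'_k|\le D_k+D_{k-1}$ and \eqref{eqn:lower}, we obtain
\begin{align*}
|Y_\ell(t+1)-Y'_\ell(t+1)|&\le e_\ell(t)\Big[1-\frac1{n_\ell}+\frac1{n_\ell}\Big(e^{-12}+2\sum_{j\ge1}5^je^{-12j}\Big)\Big]\\
&\le e_\ell(t)\Big(1-\frac1{2n_\ell}\Big)\le e_\ell(t+1).
\end{align*}
Also $D_{\ell-1}(t+1)\le e_\ell(t+1)$ by \eqref{eqn:lower}. So \eqref{eqn:med} yields \eqref{eqn:claim} at time $t+1$.

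The first bound in \eqref{eqn:contr} follows for $t\ge n_\ell$. For $t<n_\ell$ it holds because $2\le8e^{-1/2}$. Setting $y_\ell:=\sqrt{t/n_\ell}$, we deduce
\[
|b(X(t))-b(X'(t))|\le\frac{8\kappa}{\sqrt t}\sum_{\ell\ge0}y_\ell e^{-y_\ell^2/2}.
\]
The $y_\ell$'s form a geometric sequence of ratio $1/5$. The terms with $y_\ell\le1$ contribute at most $5/4$. The function $ye^{-y^2/2}$ decreases on $[1,\infty)$, so the other terms contribute at most $\sum_{j\ge0}5^je^{-25^j/2}<3/4$. The sum is thus at most $2$, and $16\kappa=6400$.
\end{proof}

\begin{prop}[Well-posedness]
\label{wp}
For every $x\in[-1,1]^{\mathbb Z_-}$ there is a unique sequence of states $(X(t))_{t\le0}$ solving \eqref{eqn:dyn} with $a_t=x_t$. The function $B(x)=b(X(0))$ is continuous and odd, and
\begin{equation}
\label{eqn:varB}
|B(x)-B(x')|\le\frac{6400}{\sqrt n}\qquad\text{if }x_t=x'_t\text{ for }-n<t\le0.
\end{equation}
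For the constant past $x\equiv1$ the solution is $X_\ell(t)=\ell+1$.
\end{prop}
\begin{proof}
Start \eqref{eqn:dyn} from the zero state at time $-T$. For fixed $\ell$ and $t$, the resulting $z_\ell(t)$ is a continuous odd function of finitely many inputs. By Proposition \ref{contraction} it converges as $T\to\infty$, uniformly in $x$. The limit solves \eqref{eqn:dyn}, since the update of each level is a continuous function of finitely many coordinates. Uniqueness and \eqref{eqn:varB} follow from the same proposition. Finally, if $a_t=1$ and $X_\ell(t-1)=\ell+1$ for all $\ell$, then $Y_\ell(t)>\ell+1$ because $\bar\eps<1$. Hence $X_\ell(t)=\ell+1$, by induction on $\ell$.
\end{proof}

\subsection{Persistence at all timescales}
\label{pers}
We now let the inputs be random, with conditional mean equal to the field. Nothing else about their law is needed.

\begin{prop}[Persistence of the slope]
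\label{persistence}
Let $(a_t)_{t\ge1}$ be a $[-1,1]$-valued process adapted to a filtration $(\mathcal F_t)_{t\ge0}$. Let $X$ solve \eqref{eqn:dyn} with $X_\ell(0)=\ell+1$, and assume that
\begin{equation}
\label{eqn:mean}
\E[a_t\,|\,\mathcal F_{t-1}]=b(X(t-1))\qquad\text{for all }t\ge1.
\end{equation}
Then $\E[X_\ell(t)]\ge\frac7{10}(\ell+1)$ and $\E[a_t]\ge\frac7{10}\bar\eps$, for all $\ell\ge0$ and $t\ge1$.
\end{prop}

We divide the proof into two lemmas. The first dominates the deviation from a profile of slope $3/4$ by a simpler system, and the second bounds that system uniformly in time. Set
\[
\xi_t:=a_t-b(X(t-1)),\qquad u_\ell(t):=\exp\big(30(\ell+1)-40X_\ell(t)\big),\qquad\theta:=\frac1{200}.
\]
Set also $\eta_{-1}(t):=0$ and, for $\ell\ge0$,
\[
\eta_\ell(t):=-40\gamma_\ell\,\xi_t-\frac1{n_\ell}=-\frac{\xi_t}{10\sqrt{n_\ell}}-\frac1{n_\ell}.
\]
Since $|\xi_t|\le2$ and \eqref{eqn:mean} holds, for $\ell\ge0$ we have
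\begin{equation}
\label{eqn:eta}
|\eta_\ell(t)|\le\frac1{4\sqrt{n_\ell}},\qquad\E[\eta_\ell(t)\,|\,\mathcal F_{t-1}]=-\frac1{n_\ell}.
\end{equation}
The auxiliary system is defined by $U_{-1}(t):=1$ for all $t$, $U_\ell(0):=1$ for all $\ell$, and
\begin{equation}
\label{eqn:U}
\begin{cases}
\tilde U_k(t):=(1+\eta_k(t))\,U_k(t-1),&k\ge-1,\\[2pt]
U_\ell(t):=\max_{k\ge-1}\theta^{|k-\ell|}\,\tilde U_k(t),&\ell\ge0.
\end{cases}
\end{equation}
All these variables lie in $(0,2^t]$, so the maximum is attained. From the definition, $U_\ell(t)\ge\tilde U_\ell(t)$ and $U_\ell(t)\ge\theta\,U_{\ell-1}(t)$ for $\ell\ge0$ and $t\ge1$.

\begin{lem}
\label{domination}
For all $\ell\ge-1$ and $t\ge0$, we have $u_\ell(t)\le U_\ell(t)$.
\end{lem}
\begin{proof}
We have $u_{-1}=1$ and $u_\ell(0)=e^{-10(\ell+1)}\le1$. Assume the claim at time $t-1$, and let $\ell\ge0$. By \eqref{eqn:dyn} and \eqref{eqn:rel},
\[
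Y_\ell(t)-X_\ell(t-1)=\gamma_\ell\,\xi_t+\frac{h}{n_\ell},\qquad h:=\sum_{j\ge1}5^{-j}z_{\ell+j}(t-1).
\]
Hence $\tilde u_\ell:=\exp(30(\ell+1)-40Y_\ell(t))$ is given by
\begin{equation}
\label{eqn:utilde}
\tilde u_\ell=u_\ell(t-1)\exp\Big(\eta_\ell(t)+\frac{1-40h}{n_\ell}\Big).
\end{equation}
We distinguish two cases.
\begin{itemize}
\item If $z_{\ell+1}(t-1)\ge\frac12$, then $h\ge\frac1{10}-\sum_{j\ge2}5^{-j}=\frac1{20}$. By \eqref{eqn:eta}, the exponent in \eqref{eqn:utilde} is at most $\eta_\ell-1/n_\ell\le\eta_\ell-\eta_\ell^2\le\log(1+\eta_\ell)$. Thus $\tilde u_\ell\le\tilde U_\ell(t)$.
\item If $z_{\ell+1}(t-1)<\frac12$, then $u_\ell(t-1)\le e^{-10}u_{\ell+1}(t-1)$. Since $|h|\le\frac14$, the exponent in \eqref{eqn:utilde} is at most $\log2$. As $1+\eta_{\ell+1}\ge\frac12$, we get $\tilde u_\ell\le4e^{-10}\tilde U_{\ell+1}(t)\le\theta\,\tilde U_{\ell+1}(t)$.
\end{itemize}
In both cases $\tilde u_\ell\le U_\ell(t)$. Next, \eqref{eqn:dyn} gives $X_\ell(t)\ge\min(Y_\ell(t),X_{\ell-1}(t)+1)$, that is,
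\[
u_\ell(t)\le\max\big(\tilde u_\ell,\ e^{-10}u_{\ell-1}(t)\big).
\]
Since $e^{-10}U_{\ell-1}(t)\le\theta\,U_{\ell-1}(t)\le U_\ell(t)$, the claim at time $t$ follows by induction on $\ell$.
\end{proof}

The maximum in \eqref{eqn:U} may act at every time step, while level $\ell$ relaxes only in a time of order $n_\ell$. We therefore work with a quantity which the maximum cannot increase.

\begin{lem}
\label{moment}
For all $\ell\ge-1$ and $t\ge0$, we have $\|U_\ell(t)\|_2\le2$, where $\|\cdot\|_2$ is the norm of $L^2(\mathbb P)$.
\end{lem}
\begin{proof}
For $\ell\ge0$ let
\[
w_\ell:=U_\ell-\theta\,(U_{\ell-1}+U_{\ell+1}),\qquad\tilde w_\ell:=\tilde U_\ell-\theta\,(\tilde U_{\ell-1}+\tilde U_{\ell+1}).
\]
We first check that, for $t\ge1$,
\begin{equation}
\label{eqn:mono}
w_\ell(t)^+\le\tilde w_\ell(t)^+.
\end{equation}
If $U_\ell(t)=\tilde U_\ell(t)$, this holds because $U_{\ell\pm1}(t)\ge\tilde U_{\ell\pm1}(t)$. Otherwise the maximum in \eqref{eqn:U} is attained at some $k\ne\ell$. Then $U_\ell(t)\le\theta\,U_{\ell+1}(t)$ if $k>\ell$, and $U_\ell(t)\le\theta\,U_{\ell-1}(t)$ if $k<\ell$. In either case $w_\ell(t)\le0$.

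We now prove by induction on $t$ that
\begin{equation}
\label{eqn:ind}
\|w_\ell(t)^+\|_2\le1\qquad\text{for all }\ell\ge0.
\end{equation}
This implies the lemma at time $t$. Indeed, $m:=\sup_{\ell\ge-1}\|U_\ell(t)\|_2$ is finite, and $U_\ell\le w_\ell^++\theta(U_{\ell-1}+U_{\ell+1})$ gives $m\le1+2\theta m$, so that $m\le2$.

At time $0$ the bound \eqref{eqn:ind} is clear. Assume it at time $t-1$. Write $w$ for $w_\ell(t-1)$, $U_k$ for $U_k(t-1)$ and $\eta_k$ for $\eta_k(t)$. Then
\[
\Delta:=\tilde w_\ell(t)-w=\eta_\ell U_\ell-\theta\,(\eta_{\ell-1}U_{\ell-1}+\eta_{\ell+1}U_{\ell+1}).
\]
By \eqref{eqn:eta} and $\|U_k\|_2\le2$,
\[
\|\Delta\|_2\le\frac{1+6\theta}{2\sqrt{n_\ell}}\le\frac1{\sqrt{n_\ell}},\qquad
\E[\Delta\,|\,\mathcal F_{t-1}]\le\frac{-U_\ell+25\theta\,(U_{\ell-1}+U_{\ell+1})}{n_\ell}.
\]
Since $U_\ell\ge w^+$ and $100\,\theta=\frac12$, the Cauchy-Schwarz inequality gives
\[
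\E[w^+\Delta]\le\frac1{n_\ell}\Big(-\|w^+\|_2^2+\frac12\Big).
\]
Finally, by \eqref{eqn:mono} we have $w_\ell(t)^+\le(w+\Delta)^+\le|w^++\Delta|$. Therefore
\[
\|w_\ell(t)^+\|_2^2\le\|w^+\|_2^2+2\,\E[w^+\Delta]+\|\Delta\|_2^2\le\Big(1-\frac2{n_\ell}\Big)\|w^+\|_2^2+\frac2{n_\ell}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{persistence}]
By Lemmas \ref{domination} and \ref{moment}, $\E[u_\ell(t)]\le2$ for all $t\ge0$. Jensen's inequality then gives
\[
\E[X_\ell(t)]\ge\frac34(\ell+1)-\frac{\log2}{40}\ge\frac7{10}(\ell+1).
\]
Summing by parts, which is allowed because $|X_\ell|\le\ell+1$, we get
\[
\E[a_{t+1}]=\E[b(X(t))]=\sum_{\ell\ge0}(\eps_\ell-\eps_{\ell+1})\,\E[X_\ell(t)]\ge\frac7{10}\sum_{\ell\ge0}(\eps_\ell-\eps_{\ell+1})(\ell+1)=\frac7{10}\,\bar\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_super}]
By Proposition \ref{wp} and $|B|\le\delta$, formula \eqref{eqn:g} defines a symmetric $g$-function with $|g-\frac12|\le\frac\delta2$. By \eqref{eqn:varB},
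\[
v_n\le\frac1{1-\delta}\cdot\frac{6400}{\sqrt n}\le\frac{10^4}{\sqrt n}.
\]
Run the chain from the past $x\equiv1$, and let $X(t)$ be the state that Proposition \ref{wp} attaches to the past at time $t$. Then $X$ solves \eqref{eqn:dyn}, it starts from $X_\ell(0)=\ell+1$, and \eqref{eqn:mean} holds by \eqref{eqn:g}. So $\E[a_t]\ge\frac7{10}\bar\eps$ for all $t\ge1$, by Proposition \ref{persistence}. Any weak limit point $\mu^+$ of the time averages of the law of the chain is a $g$-measure with $\int a_0\,d\mu^+\ge\frac7{10}\bar\eps>0$. Its image $\mu^-$ under the global spin flip is a $g$-measure too.
\end{proof}

\begin{rem}
The example satisfies $\sum_{j\le n}v_j^2=O(\log n)$, so the order $\log n$ in \eqref{eqn:crit} cannot be improved. Its variations belong to $\ell^p$ for all $p>2$ at once. We have not tried to optimize the constant $10^4$, and we do not know whether $c_*=2\sqrt2$.
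\end{rem}

\subsection{The case of expanding maps}
\label{maps}
Propositions \ref{wp} and \ref{persistence} allow real inputs. This lets us carry the example to the circle $\mathbb T=\mathbb R/\mathbb Z$, and obtain a sharp quantitative form of the theorem of Quas \cite{quas}. The final conjugation is the one used there.

\begin{thm}[Non-ergodic expanding maps]
\label{thm_maps}
There is a $C^1$ map $T:\mathbb T\to\mathbb T$ of degree $3$, with $T'\ge2$, which preserves Lebesgue measure, is not ergodic for it, and satisfies
\begin{equation}
\label{eqn:modulus}
|T'(y)-T'(y')|\le C\Big(\log\frac1{\dist(y,y')}\Big)^{-1/2}\qquad\text{for all }y\ne y',
\end{equation}
for some constant $C$.
\end{thm}
\begin{proof}
Let $\tau(y):=3y$ on $\mathbb T$. To each point $y$ we attach the past $\Phi(y)$ given by $\Phi(y)_{-j}:=\cos(2\pi\tau^jy)$, $j\ge0$. Set
\[
G(y):=\frac13\Big(1+2B(\Phi(\tau y))\cos(2\pi y)\Big)\in\Big[\frac16,\frac12\Big].
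\]

We first show that $G$ satisfies a bound of the form \eqref{eqn:modulus}. It is enough to do so for $B\circ\Phi$. If $\dist(y,y')\le3^{-2n}$, the last $n$ entries of $\Phi(y)$ and $\Phi(y')$ differ by at most $r:=2\pi3^{-n}$. Let $x$ be the past made of the last $n$ entries of $\Phi(y')$ and of the earlier entries of $\Phi(y)$. By \eqref{eqn:varB}, $|B(x)-B(\Phi(y'))|\le6400/\sqrt n$. The solutions $X,X'$ driven by $x$ and $\Phi(y)$ coincide at time $-n$. At later times, by \eqref{eqn:dyn} and \eqref{eqn:med}, the quantity $D(t):=\sup_\ell|X_\ell(t)-X'_\ell(t)|$ satisfies
\[
D(t)\le D(t-1)+\gamma_0\big(r+2\delta D(t-1)\big)\le2D(t-1)+r.
\]
Hence $|B(x)-B(\Phi(y))|\le2\delta D(0)\le2^nr=2\pi(2/3)^n$. Adding the two estimates gives the required modulus of continuity.

Over the three preimages of any point, $\cos(2\pi\,\cdot)$ sums to $0$ and its square sums to $3/2$. Therefore
\[
\sum_{y'\in\tau^{-1}y}G(y')=1,\qquad\sum_{y'\in\tau^{-1}y}G(y')\cos(2\pi y')=B(\Phi(y)).
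\]
Consider the Feller chain $(y_t)_{t\ge0}$ which moves from $y$ to $y'\in\tau^{-1}y$ with probability $G(y')$. The past $\Phi(y_t)$ is obtained by appending $a_t:=\cos(2\pi y_t)$ to $\Phi(y_{t-1})$, so the second identity is \eqref{eqn:mean}. Moreover $\Phi(0)\equiv1$ and $\Phi(1/2)\equiv-1$. We apply Proposition \ref{persistence} to $(a_t)$ when $y_0=0$, and to $(-a_t)$ when $y_0=1/2$. Taking limits of time averages, we obtain two invariant laws $\nu^+,\nu^-$ of the chain, under which the means of $\cos(2\pi y)$ have opposite signs. Both are $\tau$-invariant, since $\tau y_t=y_{t-1}$. So $\nu:=\frac12(\nu^++\nu^-)$ is $\tau$-invariant and not ergodic.

Let $E$ be a Borel set on which $\tau$ is injective. The invariance of $\nu$ for the chain, tested on the function $\mathbf 1_E/G$, reads
\begin{equation}
\label{eqn:jac}
\nu(\tau E)=\int_E\frac{d\nu}G.
\end{equation}
Since $1/G\ge2$, the measure $\nu$ has no atoms. Since $1/G\le6$, every arc of length $3^{-n}$ has $\nu$-measure at least $6^{-n}$. Thus $H(y):=\nu([0,y])$ defines a homeomorphism of $\mathbb T$ with H\"older continuous inverse, which sends $\nu$ to Lebesgue measure. The map $T:=H\circ\tau\circ H^{-1}$ has degree $3$, preserves Lebesgue measure and is not ergodic. By \eqref{eqn:jac} it is $C^1$, with $T'=1/(G\circ H^{-1})\ge2$. Finally, a bound of the form \eqref{eqn:modulus} is preserved under composition with a H\"older map.
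\end{proof}

\begin{rem}
The modulus in \eqref{eqn:modulus} is of optimal order. Let $T$ be any $C^1$ expanding map of the circle which preserves Lebesgue measure. In the usual symbolic coding, $1/|T'|$ is a $g$-function and Lebesgue measure is a $g$-measure. The cylinders of length $n$ have exponentially small diameter. So if the modulus of continuity of $T'$ at distance $r$ is $o((\log\frac1r)^{-1/2})$, then $v_n=o(n^{-1/2})$. In that case the $g$-measure is unique, by \cite{jop} or by Theorem \ref{thm_sub}, and hence ergodic.
\end{rem}

\end{document}
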